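# A short proof of the Acan–Pittel theorem on random permutation graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acan and Pittel proved that, near the connectivity threshold, the inversion graph of a uniform permutation of $[n]$ with $m$ inversions has asymptotically $1+\mathrm{Poisson}$ many components. We give a short proof, including their total variation bound, in which only a first moment is computed. The proof works in a wider window and also gives the joint law of the components.

## 1. Introduction

The graph $G_\sigma$ of a permutation $\sigma$ of $[n]$ has vertex set $[n]$, with $a<b$ adjacent when $b$ precedes $a$ in $\sigma(1)\dots\sigma(n)$. Its edges are the inversions of $\sigma$. Let $\sigma(n,m)$ be uniform among permutations of $[n]$ with $m$ inversions, and let $C=C(n,m)$ be the number of components of its graph. Put

$$
\alpha=\frac mn,\qquad q=\frac{\alpha}{\alpha+1},\qquad h(r)=\prod_{j\ge1}(1-r^j),\qquad \lambda=n\,h(q).
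$$

We write $d$ for the total variation distance between laws and $\mathrm{Po}$ for the Poisson law. The following is the main theorem of Acan and Pittel [1, Theorem 3.1]. They assume $|\mu_n|=o(\log\log\log n)$, and we prove it under a weaker assumption.

**Theorem 1.** *Let*

$$
\alpha=\frac6{\pi^2}\Big(\log n+\frac12\log\log n+\frac12\log\frac{12}{\pi}-\frac{\pi^2}{12}+\mu_n\Big), \tag{1}
$$

*where $|\mu_n|=o(\log\log n)$. Then $\lambda=\exp[-\mu_n+O(\log\log n/\log n)]$ and, for every $\varepsilon>0$ and all large $n$,*

$$
d\big(C-1,\mathrm{Po}(\lambda)\big)\le(\log n)^{-1+\varepsilon}.
$$

*In particular, $d(C-1,\mathrm{Po}(e^{-\mu_n}))\to0$.*

### Previous work

The only proof I know is the original one. It truncates the inversion sequence and treats the two ends by a block-reversing symmetry. It then approximates the joint law of a growing number of coordinates and replaces decomposition points by local "marked points". Finally, it estimates all binomial moments up to order about $\sqrt{\log n}$ and sums the errors in the Bonferroni inequalities.

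Bevan and Threlfall [4] later studied patterns in $\sigma(n,m)$. For Mallows permutations, where the number of inversions is not fixed, Pitman and Tang [11] study the renewal structure of the components. Enright, Meeks, Pettersson and Sylvester [8] find a related threshold for cut vertices.

### What is new

The new proof needs none of the steps listed above. It rests on three observations.

1. The components correspond exactly to the cyclic rotations of the inversion sequence that are again inversion sequences. There are therefore no boundary cases.
2. For independent geometric coordinates, conditioning on being an inversion sequence can be done by reducing the $j$th coordinate modulo $j$. With the cyclic symmetry, this reduces Poisson approximation to one expectation.
3. A monotone coupling fixes the number of inversions. Its error is controlled by the same expectation.

The result is also stronger. Let

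$$
D(\sigma)=\{k\in[n-1]:\sigma([k])=[k]\}.
$$

Let $B_\theta$ be the random subset of $[n-1]$ that contains each element independently with probability $\theta$.

**Theorem 2.** *Uniformly for $1\le\alpha\le n^{1/8}$, both*

$$
d\big(D(\sigma(n,m)),B_{h(q)}\big)\qquad\text{and}\qquad d\big(C-1,\mathrm{Po}(\lambda)\big)
$$

*are $O\big((1+\lambda)/\alpha\big)$.*

For bounded $\mu_n$ this improves the error in Theorem 1 to $O(1/\log n)$.

Sections 2–4 prove Theorem 2. Beyond basic facts, they use only Hoeffding's bound for binomial tails. Section 5 deduces Theorem 1 by inserting the classical asymptotic formula for $h$, which [1] also quotes. Section 6 is not needed for either theorem. It gives short proofs of the other two results of [1], on component sizes and on monotonicity.

Throughout, $n$ is large. In Sections 2–4 all implied constants are absolute.

## 2. Components and rotations

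Order $\mathbb N_0^n$ coordinatewise, and let

$$
\mathcal I=\{y\in\mathbb N_0^n: y_j<j\text{ for all }j\}.
$$

The *inversion sequence* $x$ of $\sigma$ is given by $x_j=\#\{i<j:\sigma(i)>\sigma(j)\}$. This is the standard bijection from permutations to $\mathcal I$, and $\sum_jx_j$ is the number of inversions. For any $y\in\mathbb N_0^n$ define

$$
K(y)=\big\{k\in\{0,\dots,n-1\}:(y_{k+1},\dots,y_n,y_1,\dots,y_k)\in\mathcal I\big\}.
$$

Thus $0\in K(y)$ if and only if $y\in\mathcal I$. Put $K^*(y)=K(y)$ if $y\in\mathcal I$, and $K^*(y)=\varnothing$ otherwise. **Both $K(y)$ and $K^*(y)$ can only shrink when $y$ increases.**

The next lemma restates known facts [5, 10] in terms of rotations.

**Lemma 3.** *The components of $G_\sigma$ are the intervals obtained by cutting $[n]$ after each element of $D(\sigma)$. If $x$ is the inversion sequence of $\sigma$, then $K(x)=\{0\}\cup D(\sigma)$.*

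*Proof.* If $ab$ is an edge and $a<c<b$, then $c$ is adjacent to $a$ or to $b$. So the components are intervals. No edge leaves $[k]$ exactly when $\sigma([k])=[k]$. This proves the first claim.

For $x\in\mathcal I$ and $k\in[n-1]$, the rotation moves $x_1,\dots,x_k$ to later positions, where their constraints hold automatically. Hence

$$
k\in K(x)\iff x_{k+i}<i\ \text{ for } 1\le i\le n-k. \tag{2}
$$

If $\sigma([k])=[k]$, only the positions $k+1,\dots,k+i-1$ can contribute to $x_{k+i}$, so $x_{k+i}<i$. Otherwise, let $\sigma(k+i)$ be the smallest of $\sigma(k+1),\dots,\sigma(n)$. All those $i-1$ positions then contribute, and so does some position in $[k]$. Hence $x_{k+i}\ge i$. ∎

## 3. Independent coordinates

We first show that a random set is nearly binomial if knowing one of its elements says little about the others. Bounds of this type are familiar from the Stein–Chen method [3, Chapter 10]. This one follows directly from Lindeberg's idea of replacing one variable at a time.

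**Lemma 4.** *Let $K$ be a random subset of an $n$-element set $V$, with $\mathbb P(i\in K)=\theta>0$ for all $i\in V$. Suppose that, for each $i$, conditioning on $i\in K$ changes the law of $K\setminus\{i\}$ by at most $\delta$ in total variation. Then $K$ is within distance $2n\theta\delta$ of the random subset of $V$ that contains each element independently with probability $\theta$.*

*Proof.* Take $V=[n]$. Let $R_i$ be the operation of deciding the membership of $i$ afresh, using an independent coin with probability $\theta$. For $T\subseteq V\setminus\{i\}$, the laws of $K$ and $R_iK$ differ at $T\cup\{i\}$ by

$$
\theta\,\big[\mathbb P(K\setminus\{i\}=T\mid i\in K)-\mathbb P(K\setminus\{i\}=T)\big].
$$

They differ at $T$ by the opposite amount. Hence $d(K,R_iK)\le2\theta\delta$.

Applying the same random operation to two random sets does not increase their distance. So

$$
d(K,R_1\cdots R_nK)\le\sum_{i=1}^n d(R_1\cdots R_{i-1}K,\;R_1\cdots R_{i-1}R_iK)\le2n\theta\delta .
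$$

In $R_1\cdots R_nK$, every membership is decided by its own independent coin. ∎

For $0<r<1$, an *$r$-geometric vector* is a vector $Y=(Y_1,\dots,Y_n)$ with independent coordinates and $\mathbb P(Y_j=a)=(1-r)r^a$ for $a\ge0$.

**Lemma 5.** *Let $Y$ be $r$-geometric, with $p:=1-r\ge n^{-1/2}$, and write $h=h(r)$.*

*(a) $\mathbb P(Y\in\mathcal I)\ge h$ and $\mathbb E|K^*(Y)|=h\cdot(1+nh+O(p))$.*

*(b) Conditionally on $Y\in\mathcal I$, the set $K(Y)\setminus\{0\}$ is within distance $O((1+nh)p)$ of $B_h$.*

*Proof.* Let $u_k=\prod_{j=1}^k(1-r^j)$. Since $\mathbb P(Y_i<j)=1-r^j$, we have $\mathbb P(k\in K(Y))=u_n\ge h$ for every $k$. By (2), $\mathbb P(0,k\in K(Y))=u_ku_{n-k}$ for $k\in[n-1]$. The one estimate we need is

$$
M:=\mathbb E\big[\,|K(Y)\setminus\{0\}|\ \big|\ Y\in\mathcal I\,\big]=\sum_{k=1}^{n-1}\frac{u_ku_{n-k}}{u_n}=nh+O(p). \tag{3}
$$

To prove it, note that for $k\ge n/2$,

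$$
1\ge h/u_k\ge1-r^{n/2}/p\ge1-\sqrt n\,e^{-\sqrt n/2}.
$$

So $u_k=h\cdot(1+O(n^{-2}))$ for such $k$, and the $k$th term in (3) is $u_{\min(k,n-k)}+O(n^{-2})$.

Next, $1-r^j\le jp$ gives $u_1=p$, $u_2\le2p^2$ and $u_k\le6p^3$ for $k\ge3$. Therefore

$$
0\le\sum_{k\ge1}(u_k-h)=\sum_{k\ge1}k(u_k-u_{k+1})=\sum_{k\ge1}kr^{k+1}u_k\le p+4p^2+\frac{6p^3}{p^2}\le11p .
$$

Thus $M=(n-1)h+O(p)+O(1/n)$. This is (3), because $h\le p$ and $1/n\le p$. Part (a) follows from $\mathbb E|K^*(Y)|=u_n(1+M)$.

For (b), let $X_j=Y_j\bmod j$. The $X_j$ are independent, and $\mathbb P(X_j=a)$ is proportional to $r^a$ for $0\le a<j$. So $X$ has the law of $Y$ conditioned on $Y\in\mathcal I$, that is, on $0\in K(Y)$. Since $X\le Y$, we have $K(Y)\subseteq K(X)$. Hence

$$
\delta:=\mathbb P\big(K(X)\setminus\{0\}\ne K(Y)\setminus\{0\}\big)\le M-(n-1)u_n=O(p).
$$

This verifies the hypothesis of Lemma 4 for $K(Y)$ at $i=0$, with $\theta=u_n$. The law of $Y$ is invariant under rotation, so the hypothesis holds at every $i$. Also $d(B_{u_n},B_h)\le n(u_n-h)=O(1/n)$. By the triangle inequality,

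$$
d\big(K(X)\setminus\{0\},B_h\big)\le\delta+2nu_n\delta+O(1/n)=O((1+nh)p).\qquad∎
$$

## 4. Fixing the number of inversions: proof of Theorem 2

From now on $h=h(q)$. Put $q_\pm=q\pm n^{-1/2}$. For $r\in[q_-,q_+]$, the number $1-r$ has order $1/\alpha\ge n^{-1/8}$, so Lemma 5 applies.

**Two bounds on $h$.** Expanding the logarithms and using $q^{-k}\ge1+k/\alpha$ gives

$$
-\log h=\sum_{k\ge1}\frac1{k(q^{-k}-1)}\le\frac{\pi^2}6\,\alpha .
$$

Also

$$
\Big|\frac{d}{dr}\log h(r)\Big|=\sum_{j\ge1}\frac{jr^{j-1}}{1-r^j}\le\frac1{(1-r)^3}.
$$

Since $\pi^2/6<2$ and $\alpha^3n^{-1/2}\le1/\alpha$, these imply

$$
e^{-2\alpha}=O(h/\alpha),\qquad h(q_\pm)=h\cdot(1+O(1/\alpha)). \tag{4}
$$

**The coupling.** We follow the usual comparison of $G(n,m)$ with $G(n,p)$, using Pólya's urn as in [2, Section 2].

Let $Z_0=0\in\mathbb N_0^n$. Given $Z_s=y$, obtain $Z_{s+1}$ by adding $1$ to coordinate $i$ with probability $(y_i+1)/(s+n)$. The transition probabilities into a vector $z$ of sum $s+1$ add up to $\sum_iz_i/(s+n)$, which is the same for every such $z$. By induction, $Z_s$ is uniform among vectors of sum $s$.

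Independently of the urn, take independent uniform variables $U_1,U_2,\dots$ on $[0,1]$. Say that trial $i$ *fails at level $r$* if $U_i<r$. Let $S_r$ be the number of failures before the $n$th success. Then $S_r$ is nondecreasing in $r$, and it has the law of the sum of an $r$-geometric vector. Such a vector is uniform given its sum, so $Z_{S_r}$ is $r$-geometric. Taking $r=q_-,q,q_+$ gives geometric vectors

$$
Y^-\le Y\le Y^+ .
$$

We have $S_r\le m$ exactly when at most $m$ of the first $m+n$ trials fail. At level $q_\pm$ the number of these failures is binomial with mean $m\pm t$, where $t=(m+n)/\sqrt n$. By Hoeffding's inequality [9], a deviation of at least $t$ in a given direction has probability at most $e^{-2t^2/(m+n)}\le e^{-2\alpha}$. So, with probability at least $1-2e^{-2\alpha}$, we also have

$$
Y^-\le Z_m\le Y^+ .
$$

On this event, both $K^*(Z_m)$ and $K^*(Y)$ lie between $K^*(Y^+)$ and $K^*(Y^-)$. The inclusion $K^*(Y^+)\subseteq K^*(Y^-)$ always holds. By Lemma 5(a) and (4), each of these two sets has expected size $h\cdot(1+\lambda)(1+O(1/\alpha))$. Hence

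$$
\Delta:=\mathbb P\big(K^*(Z_m)\ne K^*(Y)\big)\le2e^{-2\alpha}+\mathbb E|K^*(Y^-)|-\mathbb E|K^*(Y^+)|=O\Big(h\cdot\frac{1+\lambda}{\alpha}\Big).
$$

**Conditioning.** For a family $\mathcal A$ of nonempty sets, let

$$
a=\mathbb P(K^*(Z_m)\in\mathcal A),\qquad b=\mathbb P(K^*(Z_m)\ne\varnothing)=\mathbb P(Z_m\in\mathcal I).
$$

Define $a',b'$ in the same way for $Y$. Then $a\le b$, and $b'\ge h$ by Lemma 5(a). So

$$
\Big|\frac ab-\frac{a'}{b'}\Big|\le\frac{|a-a'|+|b-b'|}{b'}\le\frac{2\Delta}{h}=O\Big(\frac{1+\lambda}\alpha\Big).
$$

Thus the law of $K(Z_m)$ given $Z_m\in\mathcal I$ is within $O((1+\lambda)/\alpha)$ of the law of $K(Y)$ given $Y\in\mathcal I$. Given $Z_m\in\mathcal I$, the vector $Z_m$ has the law of the inversion sequence of $\sigma(n,m)$. Lemmas 3 and 5(b) now give the first bound of Theorem 2.

For the second bound, $C-1=|D(\sigma(n,m))|$ by Lemma 3. A Bernoulli variable of mean $h$ is within $h^2$ of $\mathrm{Po}(h)$, and the constant $0$ is within $h$ of $\mathrm{Po}(h)$. Adding independent variables gives

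$$
d\big(|B_h|,\mathrm{Po}(nh)\big)\le nh^2+h=(1+\lambda)h\le(1+\lambda)/\alpha.\qquad∎
$$

## 5. Proof of Theorem 1

It remains to evaluate $\lambda$. The classical asymptotic formula for Euler's product is

$$
\log h(e^{-t})=-\frac{\pi^2}{6t}+\frac12\log\frac{2\pi}t+O(t)\qquad(t\downarrow0).
$$

It follows by putting $\tau=it/(2\pi)$ in Dedekind's identity $\eta(-1/\tau)=\sqrt{-i\tau}\,\eta(\tau)$ [6, Chapter 3]. Take $t=\log(1+1/\alpha)$, so that $e^{-t}=q$ and $1/t=\alpha+\frac12+O(1/\alpha)$. Then

$$
\log\lambda=\log n-\frac{\pi^2\alpha}6-\frac{\pi^2}{12}+\frac12\log(2\pi\alpha)+O(1/\alpha).
$$

Substituting (1) gives

$$
\log\lambda=-\mu_n+\frac12\log\frac{\pi^2\alpha}{6\log n}+O(1/\alpha)=-\mu_n+O\Big(\frac{\log\log n}{\log n}\Big).
$$

So $\lambda=(\log n)^{o(1)}$, while $\alpha\sim(6/\pi^2)\log n$. Theorem 2 gives

$$
d(C-1,\mathrm{Po}(\lambda))\le(\log n)^{-1+o(1)}.
$$

Finally, $d(\mathrm{Po}(\lambda),\mathrm{Po}(e^{-\mu_n}))\le|\lambda-e^{-\mu_n}|\le(\log n)^{-1+o(1)}$. ∎

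## 6. The other results of Acan and Pittel

The limit laws of [1, Section 4] follow from Theorem 2 with no further moment calculations.

**Corollary 6.** *In Theorem 1, suppose that $\mu_n\to-\infty$. Let $L_{\min}$ and $L_{\max}$ be the smallest and largest component sizes. For fixed $w>0$ and $z\in\mathbb R$,*

$$
\mathbb P\Big(L_{\min}\ge\frac{w}{\lambda h}\Big)\to e^{-w},\qquad
\mathbb P\Big(L_{\max}\le\frac{\log\lambda+z}{h}\Big)\to e^{-e^{-z}}.
$$

*Proof.* Call the two thresholds $s$ and $t$. By Theorem 2 we may replace $D(\sigma(n,m))$ by $B_h$. Realize $B_h$ as the set of partial sums, below $n$, of independent variables $G_1,G_2,\dots$ with $\mathbb P(G_i>k)=(1-h)^k$ for $k\in\mathbb N_0$. Since $\lambda\to\infty$ and $\lambda h\to0$,

$$
\mathbb P(G_1<s)\sim w/\lambda,\qquad \mathbb P(G_1>t)\sim e^{-z}/\lambda .
$$

With $N=|B_h|$, the intervals other than the last have sizes $G_1,\dots,G_N$. By reflection, the last size has the law of $\min(G_1,n)$, so it lies in $[s,t]$ with probability tending to $1$.

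By Chebyshev's inequality, $N$ lies between $N_\pm=\lfloor\lambda\pm\lambda^{2/3}\rfloor$ with probability tending to $1$. The events $\{\min_{i\le k}G_i\ge s\}$ and $\{\max_{i\le k}G_i\le t\}$ decrease with $k$. For $k=N_\pm$, their probabilities tend to $e^{-w}$ and $e^{-e^{-z}}$ respectively. ∎

The monotone coupling of [1, Section 2] is a discrete form of Efron's monotonicity theorem [7]. We include the short proof.

**Proposition 7.** *For $0\le m<\binom n2$, the inversion sequences $x$ of $\sigma(n,m)$ and $x'$ of $\sigma(n,m+1)$ can be coupled so that $x\le x'$. Hence $C(n,m)$ is stochastically nonincreasing in $m$.*

*Proof.* Use induction on $n\ge1$, the case $n=1$ being vacuous. Let $a_k$ be the coefficient of $t^k$ in $\prod_{j=1}^{n-1}(1+t+\dots+t^{j-1})$. This sequence is log-concave without internal zeros, because convolution of nonnegative sequences preserves that property [12].

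On $\{0,\dots,n-1\}$, the laws of $x_n$ and $x_n'$ give $i$ weights proportional to $a_{m-i}$ and $a_{m+1-i}$ respectively. Log-concavity gives $a_{m-j}a_{m+1-i}\le a_{m-i}a_{m+1-j}$ for $i<j$. Summing over $i\le k<j$ shows that $\mathbb P(x_n>k)\le\mathbb P(x_n'>k)$.

Also, $x_n'$ and $x_n+1$ have laws proportional to the same weights $a_{m+1-i}$, restricted to $\{0,\dots,n-1\}$ and $\{1,\dots,n\}$ respectively. So $x_n'$ is stochastically at most $x_n+1$. The quantile coupling therefore has $x_n\le x_n'\le x_n+1$.

Given these values, the first $n-1$ coordinates must be uniform inversion sequences with sums $m-x_n$ and $m+1-x_n'$. If the sums are equal, take the sequences equal. Otherwise the second sum is larger by one, and the induction hypothesis applies. The last assertion follows from Lemma 3. ∎

As in [1], the sharp threshold at $m\sim(6/\pi^2)n\log n$ follows by comparison with Theorem 1 for bounded $\mu_n$. If $\mu_n\to\infty$ in (1), at any rate, the graph is connected with probability tending to $1$. If $\mu_n\to-\infty$, then $C\to\infty$ in probability.

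**Credit for ideas.** The use of inversion sequences and compositions, the product $h$, and the bound on $u_k$ by its first three factors all come from [1]. Counting admissible rotations is in the spirit of the Dvoretzky–Motzkin cycle lemma. The vector $X$ in Lemma 5 is the inversion sequence of a Mallows permutation.
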